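\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\vc}[1]{\bm{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the asymptotic normality of\\
empirical tail copulas for functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

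\begin{document}
\maketitle

\begin{abstract}
For a random sample of continuous functions on a compact metric space, Einmahl and Segers
proved that the rank-based estimators of the tail copulas are asymptotically normal,
uniformly over all sets of at most $D$ locations. The obstacle is that the partial
derivatives of the tail copulas lose their equicontinuity when locations merge. We give a
short proof of the full theorem in which partial derivatives at different points are never
compared. By concavity, the linearization error is bounded by the gap between two difference
quotients, and Dini's theorem shows that this gap vanishes uniformly. A two-sided comparison
with the estimator for known margins takes care of the ranks, including ties. Of the original
smoothness assumptions, only differentiability on the open orthant is used.
\end{abstract}

\section{Introduction}

Take a random sample of continuous functions on a compact metric space $T$. The dependence
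between their large values at $d$ given locations is described by a $d$-variate tail copula,
which can be estimated from the ranks of the data. For fixed locations, the limit theory of
this estimator and of the related empirical stable tail dependence function is well
developed; see \citet{DH98}, \citet{SS06}, \citet{EKS12} and \citet{BD13}. Non-differentiable
dependence functions are treated in a weaker topology in \citet{BSV14}, and finite-sample
linearizations for large finite collections of margins are derived in \citet{BCEV26} under
quantitative smoothness assumptions. For functional data, \citet{EL06} studied the univariate
tail empirical process, and \citet{ES21} established the asymptotic normality of the empirical
tail copulas simultaneously for all sets of at most $D$ locations.

Our purpose is to give a simpler proof of the last result, that is, of Theorem~2 and
Corollary~2 in \citet{ES21}. None of the results of that paper is assumed. Besides basic weak
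convergence theory, we rely on three textbook facts, which are stated in the appendix.

The difficulty is the following. Passing to ranks perturbs the argument of the tail copula,
and the effect has to be linearized uniformly in the locations. But when two locations merge,
their tail copula tends to $\min(x_1,x_2)$, which has a kink. \citet{ES21} group the
coordinates into clusters of nearby points, average the perturbation within each cluster, and
use Euler's identity to express sums of irregular partial derivatives through regular ones.
Points near the boundary require a separate analysis, and the argument is supported by ten
auxiliary lemmas.

We enlarge the index set instead, allowing locations to coincide, so that it becomes compact.
Concavity bounds the linearization error by a quantity that is continuous in the index and
monotone in the size of the perturbation. By Dini's theorem it is then enough to check
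convergence at each index separately. At a fixed index there is no difficulty, since a
repeated location can be deleted.

Several ingredients come from earlier work. The setting, the covering used for the tail
empirical process, and the insight that near a kink only directions along the diagonal matter
are due to \citet{ES21}. They also use concavity and compactness, to control the partial
derivatives away from the kinks. Testing differentiability of a convex function by the gap
between its difference quotients is classical \citep[Chapter~1]{P93}, and so is the
application of Dini's theorem to such quotients. Our treatment of the ranks is a form of the
inversion arguments of \citet{G71} and \citet{V72}. The reduction to non-random perturbations
is the idea behind the functional delta method, applied to tail copulas in \citet{BD13}. The
new point is that Dini's theorem applies jointly in the locations and the arguments, across
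the kinks.

Sections~\ref{sec:tail} and~\ref{sec:rank} contain the conditions and the results for known
and for unknown margins. The corresponding proofs are in Sections~\ref{sec:proofs:tail}
and~\ref{sec:proofs:rank}. Appendix~\ref{app:aux} lists the results that we quote.

\section{Tail empirical processes}
\label{sec:tail}

Throughout, $(T,\rho)$ is a compact metric space, $D$ is a positive integer, and
$\xi_1,\xi_2,\ldots$ are i.i.d.\ random elements of $C(T)$, the space of continuous real
functions on $T$ with the supremum norm. We write $F_t$ for the distribution function of
$\xi_1(t)$, and $\|f\|_S$ for the supremum of $|f|$ over a set $S$. Weak convergence and
convergence in probability are understood as in \citet{vdVW96}; stars indicate outer and inner
probabilities and expectations.

\begin{condition}
\label{cond:cont}
For each $t\in T$, the function $F_t$ is continuous.
\end{condition}

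Then $U_i(t)=1-F_t(\xi_i(t))$ has the uniform distribution on $(0,1)$. The paths of $U_i$ are
continuous, because $t_m\to t$ implies that $F_{t_m}\to F_t$ weakly and hence uniformly.

\begin{condition}
\label{cond:k}
The numbers $k=k_n\in(0,n]$ satisfy $k\to\infty$ and $k/n\to0$.
\end{condition}

\begin{condition}
\label{cond:R}
Whenever $m\le 2D$, $\vc t\in T^m$ and $\vc x\in[0,\infty)^m$, the tail copula
\begin{equation}
\label{eq:R}
  R_{\vc t}(\vc x)
  =\lim_{u\downarrow0}u^{-1}\,\prob\{\forall j=1,\ldots,m: U_1(t_j)\le ux_j\}
\end{equation}
is well defined.
\end{condition}

For $\vc v=(\vc t,\vc x)\in T^d\times\reals^d$, put
\[
  I_{n,i}(\vc v)=\prod_{j=1}^d\ind\{U_i(t_j)<\tfrac kn x_j\},\qquad
  G_{n,\vc t}(\vc x)=\frac1k\sum_{i=1}^n I_{n,i}(\vc v),\qquad
  E_{n,\vc t}(\vc x)=\expec[G_{n,\vc t}(\vc x)],
\]
and define the tail empirical process by
\[
  W_n(\vc v)=\sqrt k\,\{G_{n,\vc t}(\vc x)-E_{n,\vc t}(\vc x)\}.
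\]
These functions vanish if $x_j\le0$ for some $j$. We set $R_{\vc t}(\vc x)=0$ at such points
too, in agreement with~\eqref{eq:R}. Conditions~\ref{cond:cont} to~\ref{cond:R} give
$E_{n,\vc t}(\vc x)\to R_{\vc t}(\vc x)$ in dimensions up to $2D$.

Given $M>0$, let $\cV$ be the disjoint union of the product spaces
$\cV_d=T^d\times[0,M]^d$, $d=1,\ldots,D$. It is compact and metrizable. Unless a semimetric is
named, continuity refers to this topology.

\begin{condition}
\label{cond:cover}
There are constants $c_1,c_2,u_0,\eps_0>0$ with the following property. For each
$\eps\in(0,\eps_0]$, the space $T$ is the union of $N_{T,\eps}$ non-empty sets $S$, each
satisfying
\[
  \prob\Bigl[\,\sup_{t\in S}U_1(t)>u\exp(c_1\eps^2)\Bigm|\inf_{t\in S}U_1(t)\le u\Bigr]
  \le c_2\eps^2,\qquad 0<u\le u_0,
\]
where $\int_0^{\eps_0}\sqrt{\log N_{T,\eps}}\,\diff\eps<\infty$.
\end{condition}

\begin{theorem}
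\label{thm:tail}
Under Conditions~\ref{cond:cont} to~\ref{cond:cover}, the following holds for every $M>0$.
\begin{enumerate}
\item[(i)] We have $W_n\dto W$ in $\ell^\infty(\cV)$, where $W$ is a tight, centered Gaussian
process with
\[
  \expec[W(\vc t,\vc x)\,W(\vc t',\vc x')]=R_{\vc t,\vc t'}(\vc x,\vc x').
\]
With respect to $\rho_2(\vc v,\vc v')=(\expec[\{W(\vc v)-W(\vc v')\}^2])^{1/2}$, the set $\cV$
is totally bounded and almost all paths of $W$ are uniformly continuous.
\item[(ii)] If $\vc v'\to\vc v$ in $\cV$, then $\rho_2(\vc v,\vc v')\to0$. The function
$(\vc t,\vc x)\mapsto R_{\vc t}(\vc x)$ and almost all paths of $W$ are continuous on $\cV$.
\end{enumerate}
\end{theorem}

Part~(i) is Theorem~1 in \citet{ES21}. Their Corollary~1 gives the continuity of $R$ under a
stronger condition, formulated in terms of $\rho$-balls. Part~(ii) shows that
Condition~\ref{cond:cover} is enough, which lets us work with the given topology on $T$ from
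now on.

\section{Rank-based empirical tail copulas}
\label{sec:rank}

Let $\rank_{n,i}(t)$ be the number of $\alpha\in\{1,\ldots,n\}$ with
$\xi_\alpha(t)\le\xi_i(t)$. For $\vc v=(\vc t,\vc x)\in\cV_d$, the empirical tail copula and
its centered and rescaled version are
\begin{align*}
  \hat R_{n,\vc t}(\vc x)
  &=\frac1k\sum_{i=1}^n\prod_{j=1}^d\ind\{\rank_{n,i}(t_j)>n-kx_j+1\},\\
  \hat W_n(\vc v)&=\sqrt k\,\{\hat R_{n,\vc t}(\vc x)-E_{n,\vc t}(\vc x)\}.
\end{align*}

Because the variables in~\eqref{eq:R} are uniform, $R_{\vc t}$ satisfies
\begin{equation}
\label{eq:Lip}
  |R_{\vc t}(\vc x)-R_{\vc t}(\vc y)|\le\sum_{j=1}^d|x_j-y_j|,\qquad \vc x,\vc y\in\reals^d.
\end{equation}
It is non-decreasing in each coordinate, and it is concave on $[0,\infty)^d$; see
Appendix~\ref{app:aux}. Its right-hand partial derivatives $\dot R_{\vc t,j}$ therefore exist
on $[0,\infty)^d$ and lie in $[0,1]$.

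\begin{condition}
\label{cond:diff}
If $d\le D$ and the coordinates of $\vc t\in T^d$ are distinct, then $R_{\vc t}$ is
differentiable on $(0,\infty)^d$.
\end{condition}

\begin{condition}
\label{cond:bias}
Write $B_{n,\vc t}=\sqrt k\,(E_{n,\vc t}-R_{\vc t})$. For every $d\le D$ and all $K,M>0$,
\[
  \sup_{\vc t\in T^d,\ \vc x\in[0,M]^d,\ \vc h\in[-K,K]^d}
  \bigl|B_{n,\vc t}(\vc x+\vc h/\sqrt k)-B_{n,\vc t}(\vc x)\bigr|\to0,\qquad n\to\infty.
\]
\end{condition}

Let $\cV'$ consist of those $(\vc t,\vc x)\in\cV$ for which the coordinates of $\vc t$ are
distinct. The formula
\[
  (\Phi f)(\vc t,\vc x)=f(\vc t,\vc x)-\sum_{j=1}^d\dot R_{\vc t,j}(\vc x)\,f(t_j,x_j)
\]
defines a linear map $\Phi:\ell^\infty(\cV)\to\ell^\infty(\cV')$ of norm at most $D+1$.

\begin{theorem}
\label{thm:rank}
Under Conditions~\ref{cond:cont} to~\ref{cond:bias}, for every $M>0$,
\begin{equation}
\label{eq:expansion}
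  \|\hat W_n-\Phi W_n\|_{\cV'}\stackrel{p}{\to}0,\qquad n\to\infty.
\end{equation}
Hence $\hat W_n\dto\hat W=\Phi W$ in $\ell^\infty(\cV')$. With probability one, the centered
Gaussian process $\hat W$ is uniformly continuous on $\cV'$ with respect to
$\hat\rho_2(\vc v,\vc v')=(\expec[\{\hat W(\vc v)-\hat W(\vc v')\}^2])^{1/2}$.
\end{theorem}

To center at the tail copula itself, the bias has to be negligible.

\begin{condition}
\label{cond:bias2}
For every $M>0$, we have $\sup_{(\vc t,\vc x)\in\cV}|B_{n,\vc t}(\vc x)|\to0$ as $n\to\infty$.
\end{condition}

\begin{corollary}
\label{cor:main}
Under Conditions~\ref{cond:cont} to~\ref{cond:diff} and~\ref{cond:bias2}, the conclusions of
Theorem~\ref{thm:rank} are valid both for $\hat W_n$ and for the empirical tail copula process
$\sqrt k\,\{\hat R_{n,\vc t}(\vc x)-R_{\vc t}(\vc x)\}$.
\end{corollary}

\begin{remark}[Comparison of the conditions]
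Theorem~\ref{thm:rank} and Corollary~\ref{cor:main} contain Theorem~2 and Corollary~2 in
\citet{ES21}. The conclusions are the same, and so are the assumptions, except for
Condition~\ref{cond:diff}. In its place, those authors require that
\begin{enumerate}
\item[(R1)] $R_{s,t}(1,1)<1$ for $s\ne t$;
\item[(R2)] $T$ is complete for the distance $\rho_2((s,1),(t,1))$;
\item[(R3)] for distinct locations, the $j$th partial derivative of $R_{\vc t}$ exists and is
continuous on $\{\vc x\in[0,\infty)^d:x_j>0\}$, for each $j$.
\end{enumerate}
Property (R3) implies Condition~\ref{cond:diff}, and we use neither (R1) nor (R2). In fact
(R2) is automatic: by Theorem~\ref{thm:tail}(ii), the space in (R2) is a continuous image of
$(T,\rho)$ and is thus compact.
\end{remark}

\begin{remark}[Idea of the proof]
In effect, the ranks shift $x_j$ to $x_j-s\,w(t_j,x_j)$, where $s=k^{-1/2}$ and $w$ is close
to $W_n$. The same function $w$ acts on every coordinate. To see why this helps, take $d=2$
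and $t_1=t_2=t$, so that $R_{t,t}(x_1,x_2)=\min(x_1,x_2)$. At a kink $x_1=x_2=x>0$ the two
shifts are equal, and for small $s$ the shifted value is $x-s\,w(t,x)$, a linear function
of~$s$. The kink is therefore invisible in the direction that matters. We need this
observation only for locations that are exactly equal. Dini's theorem then deals with
locations that are close.
\end{remark}

\section{Proofs for the results of Section~\ref{sec:tail}}
\label{sec:proofs:tail}

Both parts of Theorem~\ref{thm:tail} follow from one estimate, Eq.~\eqref{eq:cell} below.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Since $U_1$ has continuous paths, we may replace the sets in Condition~\ref{cond:cover} by
their closures. Decreasing $u_0$ and $\eps_0$, we may also assume that $u_0\le1$ and
$c_2\eps_0^2\le1/2$. For $\eps\in(0,\eps_0]$, put $\lambda=\exp(c_1\eps^2)$ and
$\kappa=\lambda/(1-c_2\eps^2)$, so that $1\le\kappa=1+O(\eps^2)$.
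\smallskip

\emph{Step 1: One covering set.} Let $U^-$ and $U^+$ be the infimum and the supremum of $U_1$
over one of the sets $S$. A uniform random variable lies between them. Together with
Condition~\ref{cond:cover}, this gives
\[
  (1-c_2\eps^2)\,u\le(1-c_2\eps^2)\,\prob(U^-\le u)\le\prob(U^+\le\lambda u)\le\lambda u,
  \qquad 0<u\le u_0.
\]
Consequently,
\begin{equation}
\label{eq:infsup}
  \prob(U^-<u)\le\kappa u\quad\text{and}\quad\prob(U^+<u)\ge u/\kappa,\qquad 0\le u\le u_0;
\end{equation}
for the second bound, apply the chain of inequalities at points increasing to $u/\lambda$.
\smallskip

\emph{Step 2: Cells.} Cover $[0,M]$ by $\lceil M/\eps^2\rceil$ closed subintervals of length
at most $\eps^2$. An $\eps$-cell is a product $Q=\prod_{j=1}^dS_j\times\prod_{j=1}^d[a_j,b_j]$
of $d\le D$ covering sets and $d$ such intervals. The $\eps$-cells are closed and cover $\cV$.
Their number $N_\eps$ is at most $D(N_{T,\eps}\lceil M/\eps^2\rceil)^D$, so that
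$\int_0^{\eps_0}\sqrt{\log N_\eps}\,\diff\eps<\infty$.

Let $U_j^\pm$ be the variables of Step~1 for the set $S_j$. On $Q$, the $j$th factor of
$I_{n,1}$ lies between $\ind\{U_j^+<\frac kna_j\}$ and $\ind\{U_j^-<\frac knb_j\}$. Hence
$I_{n,1}$ is constant on $Q$ unless these two indicators differ for some $j$. As soon as
$kM/n\le u_0$, we obtain from~\eqref{eq:infsup} that
\begin{equation}
\label{eq:cell}
\begin{split}
  \frac nk\,\expec^*\Bigl[\sup_{\vc v,\vc v'\in Q}|I_{n,1}(\vc v)-I_{n,1}(\vc v')|^2\Bigr]
  &\le\sum_{j=1}^d(\kappa b_j-a_j/\kappa)\\
  &\le D\{(\kappa-1/\kappa)M+\eps^2\}\le c\,\eps^2,
\end{split}
\end{equation}
where $c$ does not depend on $n$, $\eps$ or $Q$.
\smallskip

\emph{Step 3: Weak convergence.} The process $W_n$ is the centered sum of the independent
processes $Z_{n,i}=k^{-1/2}I_{n,i}$, which are bounded by $k^{-1/2}\to0$. Its covariances are
\[
  E_{n,(\vc t,\vc t')}(\vc x,\vc x')-\tfrac kn\,E_{n,\vc t}(\vc x)\,E_{n,\vc t'}(\vc x')
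  \to R_{\vc t,\vc t'}(\vc x,\vc x'),
\]
so its finite-dimensional distributions converge to those of $W$ by Lindeberg's theorem.
Step~2 verifies the other assumptions of Theorem~\ref{thm:bracket} in the appendix. That
theorem and Theorem~\ref{thm:gauss} yield~(i).
\smallskip

\emph{Step 4: Continuity.} Suppose that $\vc v=(\vc t,\vc x)$ and $\vc v'=(\vc t',\vc x')$
share an $\eps$-cell. Since $|I_{n,1}(\vc v)-I_{n,1}(\vc v')|$ equals its own square,
\eqref{eq:cell} gives
\[
  |R_{\vc t}(\vc x)-R_{\vc t'}(\vc x')|
  \le\lim_{n\to\infty}\frac nk\,\expec\bigl[|I_{n,1}(\vc v)-I_{n,1}(\vc v')|^2\bigr]
  =\rho_2(\vc v,\vc v')^2\le c\,\eps^2.
\]
Now fix $\vc v$. The union of the finitely many $\eps$-cells that do not contain $\vc v$ is
closed. Its complement is a neighborhood of $\vc v$, and each point in it shares an
$\eps$-cell with $\vc v$. As $\eps$ is arbitrary, $R$ is continuous at $\vc v$ and
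$\rho_2(\vc v,\vc v')\to0$ as $\vc v'\to\vc v$. The continuity of the paths of $W$ then
follows from~(i).
\end{proof}

\section{Proofs for the results of Section~\ref{sec:rank}}
\label{sec:proofs:rank}

Define $\cV^+$ as $\cV$, but with $M+1$ in place of $M$. Let $\cC$ be the class of continuous
functions $w$ on $\cV^+$ for which there is a $\delta=\delta(w)>0$ such that
$w(\vc t,\vc x)=0$ whenever $\min_jx_j\le\delta$. Extended by zero to arguments with a
negative coordinate, such a function is bounded and uniformly continuous. For
$\vc v=(\vc t,\vc x)\in\cV_d$, write
\[
  \vc w(\vc v)=\bigl(w(t_1,x_1),\ldots,w(t_d,x_d)\bigr).
\]
The first of our two lemmas is the uniform linearization.

\begin{lemma}
\label{lem:Dini}
Under Conditions~\ref{cond:cont} to~\ref{cond:diff}, for every $w\in\cC$,
\[
  \lim_{s\downarrow0}\ \sup_{\vc v=(\vc t,\vc x)\in\cV'}
  \Biggl|\frac{R_{\vc t}(\vc x-s\,\vc w(\vc v))-R_{\vc t}(\vc x)}{s}
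  +\sum_{j=1}^d\dot R_{\vc t,j}(\vc x)\,w(t_j,x_j)\Biggr|=0.
\]
\end{lemma}

\begin{proof}
Put $\varphi_{\vc v}(s)=R_{\vc t}(\vc x-s\,\vc w(\vc v))$ for all $\vc v\in\cV$, repeated
locations included. Since $w$ is bounded and $w(t,x)=0$ for $x\le\delta$, there is an $s_0>0$
such that $\vc x-s\,\vc w(\vc v)$ has non-negative coordinates for all $\vc v\in\cV$ and
$|s|\le s_0$. Thus $\varphi_{\vc v}(s)$ is concave in $s\in[-s_0,s_0]$. It is continuous in
$\vc v$ by Theorem~\ref{thm:tail}(ii), which holds for arbitrarily large $M$.

We show by induction on $d$ that $\varphi_{\vc v}$ is differentiable at $0$ for every
$\vc v\in\cV_d$. Suppose first that $\vc v\in\cV'$, as is always the case for $d=1$. Then
\begin{equation}
\label{eq:derivative}
  \varphi_{\vc v}'(0)=-\sum_{j=1}^d\dot R_{\vc t,j}(\vc x)\,w(t_j,x_j).
\end{equation}
If all coordinates of $\vc x$ are positive, this is Condition~\ref{cond:diff} and the chain
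rule. If $x_i=0$ for some $i$, both sides are zero, because $w(t_i,0)=0$ and $R_{\vc t}$
vanishes on the face $\{x_i=0\}$.

Suppose next that $t_i=t_j$ for some $i\ne j$, labeled so that $x_i\le x_j$. For all $s$ in a
neighborhood of~$0$,
\[
  x_i-s\,w(t_i,x_i)\le x_j-s\,w(t_j,x_j).
\]
This holds by continuity in $s$ if $x_i<x_j$, while the two sides are identical if $x_i=x_j$.
At the point $\vc x-s\,\vc w(\vc v)$, the $j$th constraint in~\eqref{eq:R} is therefore
implied by the $i$th. Hence $\varphi_{\vc v}=\varphi_{\tilde{\vc v}}$ near $0$, where
$\tilde{\vc v}\in\cV_{d-1}$ is obtained from $\vc v$ by deleting $(t_j,x_j)$. This completes
the induction.

Now let $q_s(\vc v)=\{\varphi_{\vc v}(s)-\varphi_{\vc v}(0)\}/s$ for $0<|s|\le s_0$. By
concavity, $q_s(\vc v)$ is non-increasing in $s$, so that
\[
  0\le\varphi_{\vc v}'(0)-q_s(\vc v)\le q_{-s}(\vc v)-q_s(\vc v),\qquad 0<s\le s_0.
\]
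The right-hand side is a continuous function on the compact space $\cV$. As $s\downarrow0$ it
decreases, and its limit is zero at every $\vc v$ because $\varphi_{\vc v}'(0)$ exists. By
Dini's theorem the convergence is uniform. In view of~\eqref{eq:derivative}, the lemma
follows.
\end{proof}

The second lemma removes the ranks. It holds for every sample, with or without ties.

\begin{lemma}
\label{lem:ranks}
Let $(\vc t,\vc x)\in\cV_d$ and $\vc y^-,\vc y^+\in\reals^d$. Suppose that
$G_{n,t_j}(y_j^+)>x_j$ for all $j$, and that $G_{n,t_j}(y_j^-)<x_j$ for all $j$ with
$y_j^->0$. Then
\[
  G_{n,\vc t}(\vc y^-)\le\hat R_{n,\vc t}(\vc x)\le G_{n,\vc t}(\vc y^+).
\]
\end{lemma}

\begin{proof}
Fix $j$. The set $J^\pm=\{i:U_i(t_j)<\frac kny_j^\pm\}$ has $kG_{n,t_j}(y_j^\pm)$ elements.
Since $F_{t_j}$ is non-decreasing, each value $\xi_i(t_j)$ with index in $J^\pm$ strictly
exceeds each value with index outside $J^\pm$. If $i\in J^-$, then $y_j^->0$ and
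\[
  \rank_{n,i}(t_j)\ge n-|J^-|+1>n-kx_j+1.
\]
If $i\notin J^+$, then $\rank_{n,i}(t_j)\le n-|J^+|<n-kx_j$. Therefore
\[
  \ind\{i\in J^-\}\le\ind\{\rank_{n,i}(t_j)>n-kx_j+1\}\le\ind\{i\in J^+\}.
\]
Take the product over $j$, sum over $i$ and divide by $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Fix $\eps>0$.
\smallskip

\emph{Step 1: A deterministic implication.} Let $w\in\cC$. We claim that there is a non-random
$n_0=n_0(w,\eps)$ such that, for $n\ge n_0$,
\begin{equation}
\label{eq:implication}
  \|W_n-w\|_{\cV^+}<\eps\quad\Longrightarrow\quad
  \|\hat W_n-\Phi W_n\|_{\cV'}\le4(D+1)\eps.
\end{equation}
Put $s=k^{-1/2}$. For $\vc v=(\vc t,\vc x)\in\cV$, define the non-random vectors $\vc y^\pm$
by
\[
  y_j^\pm=x_j-s\,w(t_j,x_j)\pm2s\eps.
\]
Then $\vc y^\pm-\vc x=O(s)$ uniformly in $\vc v$. For large $n$ and all $\vc v\in\cV$, we thus
have $y_j^\pm\le M+1\le n/k$ and $|w(\vc t,\vc y^\pm)-w(\vc v)|<\eps$. Assume the left-hand
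side of~\eqref{eq:implication}. As $W_n$ and $w$ both vanish at arguments with a negative
coordinate, it follows that
\begin{equation}
\label{eq:close}
  |W_n(\vc t,\vc y^\pm)-w(\vc v)|<2\eps,\qquad\vc v\in\cV.
\end{equation}
At the point $(t_j,x_j)\in\cV_1$, this inequality yields
\[
  y_j^-+s\,W_n(t_j,y_j^-)<x_j<y_j^++s\,W_n(t_j,y_j^+).
\]
Since $G_{n,t}(y)=\max(y,0)+s\,W_n(t,y)$ for $t\in T$ and $y\le n/k$, the assumptions of
Lemma~\ref{lem:ranks} are met. Hence $\hat W_n(\vc v)$ lies between the two numbers
\[
  W_n(\vc t,\vc y^\pm)+\sqrt k\,\{E_{n,\vc t}(\vc y^\pm)-E_{n,\vc t}(\vc x)\}.
\]

By~\eqref{eq:close}, the first term is within $2\eps$ of $w(\vc v)$. The second term is
non-random. In it, we replace $E_{n,\vc t}$ by $R_{\vc t}$, at a cost of $o(1)$ by
Condition~\ref{cond:bias}, and then $\vc y^\pm$ by $\vc x-s\,\vc w(\vc v)$, at a cost of at
most $2D\eps$ by~\eqref{eq:Lip}. By Lemma~\ref{lem:Dini}, what remains is
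$-\sum_j\dot R_{\vc t,j}(\vc x)\,w(t_j,x_j)+o(1)$. Both $o(1)$ terms are non-random and
uniform on $\cV'$, so that
\[
  \|\hat W_n-\Phi w\|_{\cV'}\le2(D+1)\eps+o(1).
\]
Together with $\|\Phi w-\Phi W_n\|_{\cV'}\le(D+1)\eps$, this proves~\eqref{eq:implication}.
\smallskip

\emph{Step 2: Finitely many functions $w$ suffice.} Apply Theorem~\ref{thm:tail} on $\cV^+$.
The functions that vanish wherever $\min_jx_j=0$ form a closed subset of
$\ell^\infty(\cV^+)$. This subset contains every $W_n$, and hence it contains $W$ almost
surely. So $W$ belongs almost surely to the closed set $\cC_0$ of continuous functions with
this property. Every $f\in\cC_0$ is within distance $\eps/2$ of the function
$\sign(f)\max(|f|-\eps/2,0)$, which lies in $\cC$ because $f$ is uniformly continuous.

By tightness, some compact subset of $\cC_0$ contains $W$ with probability at least $1-\eps$.
Cover it by finitely many open balls in $\ell^\infty(\cV^+)$ with radius $\eps$ and centers in
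$\cC$, and let $\mathcal O$ be their union. The portmanteau theorem gives
$\liminf_n\prob_*(W_n\in\mathcal O)\ge1-\eps$. Applying~\eqref{eq:implication} to each center,
we find
\[
  \limsup_{n\to\infty}\prob^*\bigl\{\|\hat W_n-\Phi W_n\|_{\cV'}>4(D+1)\eps\bigr\}\le\eps.
\]
As $\eps$ was arbitrary, \eqref{eq:expansion} is proved.
\smallskip

\emph{Step 3: The limit.} The map $\Phi$ is continuous, so $\Phi W_n\dto\Phi W$, and
\eqref{eq:expansion} and Slutsky's lemma give $\hat W_n\dto\Phi W$. The process $\Phi W$ is
tight, centered and Gaussian, and the assertion about its paths follows from
Theorem~\ref{thm:gauss}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The function $B_{n,\vc t}$ vanishes at arguments with a negative coordinate, so
Condition~\ref{cond:bias2} for $M+1$ implies Condition~\ref{cond:bias} for $M$. Thus
Theorem~\ref{thm:rank} applies. The empirical tail copula process equals
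$\hat W_n(\vc t,\vc x)+B_{n,\vc t}(\vc x)$, and the last term tends to zero uniformly on $\cV$.
\end{proof}

\appendix
\section{Auxiliary results}
\label{app:aux}

The first result is a special case of the bracketing central limit theorem,
Theorem~2.11.9 in \citet{vdVW96}, in the version where the partitions do not depend on $n$.
The statement there concerns partitions and has $c=1$. To reduce to it, make the covering sets
disjoint and rescale~$\eps$.

\begin{theorem}
\label{thm:bracket}
For each $n$, let $Z_{n,1},\ldots,Z_{n,n}$ be independent processes on a set $\mathcal F$,
bounded in absolute value by a constant $\eta_n$, where $\eta_n\to0$. Let $c,\eps_0,n_0>0$.
Suppose that for every $\eps\in(0,\eps_0]$ the set $\mathcal F$ is covered by $N_\eps$ subsets
$Q$, each satisfying
\[
  \sum_{i=1}^n\expec^*\Bigl[\sup_{f,g\in Q}|Z_{n,i}(f)-Z_{n,i}(g)|^2\Bigr]\le c\,\eps^2
  \qquad\text{for all }n\ge n_0,
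\]
and that $\int_0^{\eps_0}\sqrt{\log N_\eps}\,\diff\eps<\infty$. If the finite-dimensional
distributions of $\sum_{i=1}^n(Z_{n,i}-\expec Z_{n,i})$ converge weakly, then this sequence
converges weakly in $\ell^\infty(\mathcal F)$ to a tight limit.
\end{theorem}

The second result is contained in Example~1.5.10 of the same book.

\begin{theorem}
\label{thm:gauss}
Let $X$ be a tight, centered Gaussian element of $\ell^\infty(\mathcal F)$. With respect to
the semimetric $(\expec[\{X(f)-X(g)\}^2])^{1/2}$, the set $\mathcal F$ is totally bounded and
almost all paths of $X$ are uniformly continuous.
\end{theorem}

The third is the spectral representation of \citet{dHR77}; see also
\citet[Chapter~8]{BGST04}.

\begin{theorem}
\label{thm:spectral}
Let $(V_1,\ldots,V_d)$ have uniform margins on $(0,1)$, and suppose that the limit
$l(\vc x)=\lim_{u\downarrow0}u^{-1}\prob\{\exists j:V_j\le ux_j\}$ exists for all
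$\vc x\in[0,\infty)^d$. Then there is a finite measure $H$ on the unit simplex in
$[0,\infty)^d$ such that $l(\vc x)=\int\max_j(a_jx_j)\,H(\diff\vc a)$ for all such $\vc x$.
\end{theorem}

The well-known concavity of tail copulas follows from it. By Condition~\ref{cond:R} and
inclusion--exclusion, $l$ exists for $V_j=U_1(t_j)$. Let $\vc x_J$ denote $\vc x$ with the
coordinates outside $J$ set to zero. A second application of inclusion--exclusion and the
maximum--minimums identity give
\[
  R_{\vc t}(\vc x)=\sum_{\emptyset\ne J\subset\{1,\ldots,d\}}(-1)^{|J|+1}\,l(\vc x_J)
  =\int\min_j(a_jx_j)\,H(\diff\vc a),\qquad\vc x\in[0,\infty)^d,
\]
and the integrand is concave in $\vc x$.

\end{document}
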